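\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Convergence and decay estimates for second order evolution equations with analytic potential and degenerate damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order gradient systems and semi-linear wave equations with an analytic potential and a damping term $\alpha t^{-a}|u'|^{b}u'$. We prove that every bounded solution has finite length and converges to an equilibrium if $a+b<1$, or if $a=1$, $b=0$ and $\alpha>2$. No convexity is assumed, and the \L ojasiewicz exponent of the potential is not restricted. The second case contains Nesterov's equation $u''+(3/t)u'+\nabla F(u)=0$.

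The first threshold is sharp for convergence when $b>0$, and the second is sharp for finite length. At strict local minima we obtain explicit decay rates.

The main tool is a new property of subanalytic functions with Lipschitz gradient. On small sublevel sets they satisfy, up to arbitrarily small errors, the inequality $\langle\nabla F,X\rangle\geq 2F$ for some small Lipschitz vector field with $DX\leq I$.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35B40, 35L71, 35L90, 34D05, 32B20, 90C26.
\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of bounded solutions to evolution equations of the form
\begin{equation}
u''(t)+\frac{\alpha}{t^{a}}\,|u'(t)|^{b}u'(t)+Au(t)+\nabla F(u(t))=0 .
\label{eqn:model}
\end{equation}
Here $A$ is a nonnegative self-adjoint operator on a Hilbert space, $F$ is an analytic potential, and $\alpha>0$, $a\geq 0$, $b\geq 0$. We ask whether such a solution tends to a single equilibrium, and how fast.\bigskip

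For constant linear damping ($a=b=0$) there are two theories. The first one descends from the work of \L ojasiewicz~\cite{Loj} and Simon~\cite{Simon}. Near a critical point $u_{*}$, the potential energy $\Phi$ satisfies
\begin{equation}
\|\Phi'(u)\|_{*}\geq c\,|\Phi(u)-\Phi(u_{*})|^{1-\theta}
\label{eqn:loj}
\end{equation}
for some $\theta\in(0,1/2]$. From this inequality Haraux and Jendoubi deduced convergence and upper decay estimates~\cite{HJ98,HJ99,HJ01}. For merely smooth nonlinearities convergence can fail~\cite{JP}.

The second theory is due to Ghisi, Gobbino and Haraux~\cite{GGH}. In place of analyticity it assumes that $F\geq 0$, that $\Phi$ grows at least like $|u|^{p+2}$, and that
\begin{equation}
\langle\nabla F(u),u\rangle\geq K\,F(u)
\label{eqn:euler}
\end{equation}
for some $K>0$. Then the energy is $O(t^{-1-2/p})$, and in the model cases an open set of solutions decays exactly at this rate. The possible rates were classified in~\cite{GGH2}, and slow solutions with time-dependent damping are studied in~\cite{LX}. Condition (\ref{eqn:euler}) is a strong geometric restriction. It fails even at the strict minimum of $(y-x^{2})^{2}+x^{6}$.\bigskip

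Much less is known for general analytic potentials when the damping degenerates. A typical example is the wave equation
\begin{equation}
u_{tt}+|u_{t}|^{b}u_{t}-\Delta u+f(u)=0 .
\label{eqn0:wave}
\end{equation}
For this equation, and for its finite-dimensional analogue, Chergui~\cite{Ch08,Ch09} proved convergence when
$$b<\frac{\theta}{1-\theta}$$
(see also \cite{BHH,BCF,HJbook}). For the linear damping $t^{-a}u'$, which was studied systematically in~\cite{CEG}, the convergence theorem of~\cite{HJ13} has a restriction of the same kind on $a$. The exponent $\theta$ is seldom known and can be arbitrarily small. So these results cover no fixed degenerate damping for all analytic potentials.

The case $a=1$, $b=0$ lies beyond them even when $\theta=1/2$. It contains the equation
\begin{equation}
u''+\frac{\alpha}{t}\,u'+\nabla F(u)=0,
\label{eqn0:nesterov}
\end{equation}
which for $\alpha=3$ is the continuous limit of Nesterov's accelerated gradient method~\cite{SBC}. For convex $F$, convergence of trajectories was proved in~\cite{ACPR,May} when $\alpha>3$, and only recently when $\alpha=3$ (see \cite{JR}, and \cite{BFN} for the algorithm). Sharp rates under conditions of type (\ref{eqn:euler}) are in~\cite{ADR}. To our knowledge, convergence for general nonconvex analytic potentials was not known for any $\alpha$.\bigskip

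We remove all these restrictions on the potential. Theorem~\ref{thm:conv}, our main result, states that bounded solutions have finite length and converge whenever
$$a+b<1,\qquad\mbox{or}\qquad a=1,\quad b=0,\quad\alpha>2.$$
In particular (\ref{eqn0:wave}) is covered for every $b<1$, and (\ref{eqn0:nesterov}) is covered for $\alpha=3$. For $b>0$ and $a+b\geq 1$ there are bounded nonconvergent solutions, and for $\alpha\leq 2$ there are bounded solutions of (\ref{eqn0:nesterov}) with infinite length. We do not settle whether convergence alone persists for $1<\alpha\leq 2$. In Theorem~\ref{thm:rate} we extend the upper estimate of~\cite{GGH} to all these dampings, with analyticity in place of (\ref{eqn:euler}).\bigskip

Both theories recalled above differentiate a term $\langle u',X(u)\rangle$, in order to show that part of the energy is kinetic and therefore dissipated. The first one takes as multiplier $X$ the gradient of $\Phi$. This is always available, but it controls only the power $2-2\theta$ of the energy, which is the source of the restrictions on $a$ and $b$. The second one takes $X(u)=u$. This controls the energy itself, but it requires (\ref{eqn:euler}).

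Theorem~\ref{thm:mult} says that \emph{every} analytic function has multipliers of the second kind, if they are allowed to be merely Lipschitz continuous and to depend on the energy level. Moreover, the constants are almost those of a quadratic form. Roughly speaking, on average at least half of the excess energy is kinetic, as for the harmonic oscillator. This is what produces the threshold $\alpha=2$.

We first construct the multiplier on finite sets, by differentiating subanalytic curves with respect to the energy level. The finiteness principle of Fefferman and Shvartsman~\cite{FS} passes from finite sets to the whole sublevel set, but it loses a large factor in the Lipschitz constant. For this reason we build the main part of the multiplier separately, as an average over many scales of gradients of Moreau envelopes, and apply~\cite{FS} only to a small correction.

Some of these ideas have precedents. Vector fields adapted to an analytic potential appear in work on the converse of the Lagrange--Dirichlet theorem~\cite{Pal}. Lipschitz fields tangent to singular sets are the basis of Lipschitz stratifications~\cite{Mos,Par}. Spreading a transition over many scales, in order to keep an almost optimal norm, is a device from extension theory~\cite{Fef}.\bigskip

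Section~\ref{sec:statements} contains the setting and the statements, and section~\ref{sec:proofs} the proofs. In section~\ref{sec:applications} we return to (\ref{eqn0:wave}) and (\ref{eqn0:nesterov}).

\section{Functional setting and main abstract results}\label{sec:statements}

Let $H$ be a real Hilbert space with norm $|\cdot|$, and let $A$ be a nonnegative self-adjoint operator on $H$. We set $V:=D(A^{1/2})$, with norm $\|u\|^{2}:=|u|^{2}+|A^{1/2}u|^{2}$. We write $\|\cdot\|_{*}$ for the norm of the dual $V'$, and $\langle\cdot,\cdot\rangle$ for both the scalar product of $H$ and the duality pairing. Given $F:V\to\re$, the potential energy and its differential are
$$\Phi(u):=\frac{1}{2}|A^{1/2}u|^{2}+F(u),\qquad\Phi'(u)=Au+\nabla F(u).$$

We work in either of two settings. In the \emph{analytic setting} we assume that
\begin{itemize}
\item[(Hp1)] $A$ has compact resolvent,
\item[(Hp2)] $F\in C^{3}(V)$, and $\nabla F$ maps $V$ to $H$ and is Lipschitz continuous on bounded sets,
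\item[(Hp3)] the restriction $\nabla F:D(A)\to H$ is real analytic.
\end{itemize}
In the \emph{subanalytic setting} we assume that $H=\re^{d}$, $A=0$, and $F\in C^{1}(\re^{d})$ is subanalytic (for instance analytic or semialgebraic) with locally Lipschitz gradient.

The form of the damping matters only through two inequalities.

\begin{defn}\label{defn:traj}
\em
Let $\alpha>0$, $0\leq a\leq 1$, $b\geq 0$. A \emph{bounded trajectory with parameters $(\alpha,a,b)$} is a function $u\in C^{0}([1,+\infty);V)\cap C^{1}([1,+\infty);H)$, bounded in $V$, with the following properties.
\begin{itemize}
\item For some $g\in L^{1}_{loc}([1,+\infty);V')$ it solves
\begin{equation}
u''(t)+g(t)+\Phi'(u(t))=0 .
\label{pbm:eq}
\end{equation}
\item The energy $E(t):=\frac{1}{2}|u'(t)|^{2}+\Phi(u(t))$ is locally absolutely continuous.
\item For some constant $C$ and almost every $t$, the dissipation $D:=-E'$ satisfies
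\begin{equation}
D(t)\geq\alpha\,t^{-a}|u'(t)|^{b+2},
\qquad
\|g(t)\|_{*}^{b+2}\leq C\,t^{-a}D(t)^{b+1}.
\label{hp:damping}
\end{equation}
\end{itemize}
\end{defn}

The damping in (\ref{eqn:model}) satisfies (\ref{hp:damping}). The energy of a bounded trajectory is nonincreasing and bounded from below, and we call $E_{\infty}$ its limit. Our main result is the following.

\begin{thm}[Convergence to equilibrium]\label{thm:conv}
In the analytic or subanalytic setting, let $u$ be a bounded trajectory with parameters $(\alpha,a,b)$. Assume that
\begin{equation}
a+b<1,\qquad\mbox{or}\qquad(a,b)=(1,0)\ \mbox{ and }\ \alpha>2 .
\label{hp:range}
\end{equation}

Then there is a critical point $u_{\infty}$ of $\Phi$ such that $(u(t),u'(t))\to(u_{\infty},0)$ in $V\times H$. Moreover, there are positive constants $\nu$ and $M_{1}$ such that
\begin{equation}
E(t)-E_{\infty}\leq\frac{M_{1}}{t^{1+a+b+\nu}},
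\qquad
\int_{t}^{+\infty}|u'(\tau)|\,d\tau\leq\frac{M_{1}}{t^{\nu}}
\qquad\forall t\geq 1.
\label{th:conv}
\end{equation}

If instead $(a,b)=(1,0)$ and $\alpha\leq 2$, then $E(t)-E_{\infty}=O(t^{-\sigma})$ for every $\sigma<\alpha$.
\end{thm}

When the limit is a strict local minimum, the exponents are explicit. From now on $x_{+}:=\max\{x,0\}$, and a positive number divided by $0$ is $+\infty$.

\begin{thm}[Decay estimates]\label{thm:rate}
Under the assumptions of Theorem~\ref{thm:conv}, including (\ref{hp:range}), suppose that there are $p>0$ and $c>0$ such that
\begin{equation}
\Phi(v)-\Phi(u_{\infty})\geq c\,|v-u_{\infty}|^{p+2}
\label{hp:growth}
\end{equation}
for all $v$ in a neighborhood of $u_{\infty}$ in $V$. Then
$$E(t)-E_{\infty}=O(t^{-\sigma}),\qquad|u(t)-u_{\infty}|=O(t^{-\sigma/(p+2)}),$$
where $\sigma$ is chosen as follows.
\begin{itemize}
\item[(1)] If $a+b<1$, then
$\displaystyle\sigma=\min\left\{\frac{2(1-a)}{b},\ \frac{(1+a+b)(p+2)}{(p-b)_{+}}\right\}$.
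\item[(2)] If $(a,b)=(1,0)$, then $\sigma$ is any positive number with $\sigma<\alpha$ and $\sigma\leq 2+4/p$.
\end{itemize}
\end{thm}

Both theorems rest on the next statement, in which no differential equation appears.

\begin{thm}[Existence of multipliers]\label{thm:mult}
For every $d\geq 1$ there is a constant $L_{d}\geq 1$ with the following property. Let $K\subseteq\re^{d}$ be a closed ball. Let $F$ be subanalytic and of class $C^{1}$, with Lipschitz gradient, in a neighborhood of $K$.

Then for every $\ep\in(0,1)$ there are $\delta>0$ and $e_{0}>0$ such that, for every $e\in(0,e_{0})$, there is a map $X:\{x\in K:F(x)\leq e\}\to\re^{d}$ which satisfies, for all $x$ and $y$ in its domain,
\begin{gather}
|X(x)|\leq e^{\delta},\qquad|X(x)-X(y)|\leq L_{d}|x-y|,\label{th:X1}\\
\langle X(x)-X(y),x-y\rangle\leq(1+\ep)|x-y|^{2},\label{th:X2}\\
\langle\nabla F(x),X(x)\rangle\geq 2F(x)-\ep\,(e+|F(x)|).\label{th:X3}
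\end{gather}
\end{thm}

Finally, we show that the range (\ref{hp:range}) cannot be enlarged.

\begin{prop}[Sharpness of the thresholds]\label{prop:sharp}
Consider (\ref{eqn:model}) with $A=0$.
\begin{itemize}
\item[(1)] Let $H=\re^{2}$ and $F(u)=(|u|^{2}-1)^{2}$. If $b>0$ and $a+b\geq 1$, or if $(a,b)=(1,0)$ and $\alpha\leq 1$, then some bounded solution has no limit.
\item[(2)] Let $H=\re$ and $F(u)=u^{2}/2$. If $(a,b)=(1,0)$ and $\alpha\leq 2$, then every nonzero solution has infinite length.
\end{itemize}
\end{prop}

\begin{rmk}
\em
For $a=b=0$ Theorem~\ref{thm:rate} gives $\sigma=1+2/p$, which is optimal by~\cite{GGH}. The bounds $2(1-a)/b$ and $\alpha$ cannot be exceeded even for $F(u)=u^{2}/2$. Indeed, in that case $E'\geq-Ct^{-a}E^{1+b/2}$, and $E(t)$ is of order $t^{-\alpha}$ when $(a,b)=(1,0)$. The exponent $2+4/p$ is attained for $F(u)=|u|^{p+2}$, because for $\alpha>1+2/p$ a positive multiple of $t^{-2/p}$ solves (\ref{eqn0:nesterov}).
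\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Tools}

We call a set or a map \emph{definable} if it is globally subanalytic. Definable sets form an o-minimal structure, so every set described by a first order formula in definable data is again definable. In Theorem~\ref{thm:mult} the restrictions of $F$ and $\nabla F$ to $K$ are definable. We use four known results. For (T1) and (T2) see~\cite{DM}.

\begin{itemize}
\item[(T1)] From a definable family of nonempty sets one can choose a point which depends definably on the parameters. In a definable family of subsets of $\re$, the number of connected components is bounded. In a definable family of real functions of one variable, each function is $C^{1}$ and monotone on each of a bounded number of open intervals, which cover its domain up to a bounded number of points.

\item[(T2)] (Puiseux expansion.) Let $h:(0,s_{0})\to\re^{k}$ be definable and not identically zero near $0$. Then there are $q\in\mathbb{Q}$ and $h_{0}\neq 0$ such that $h(s)=s^{q}(h_{0}+o(1))$ and $sh'(s)=qh(s)+o(|h(s)|)$ as $s\to 0^{+}$.

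\item[(T3)] (Preparation theorem \cite{Par,LR,DS}.) The domain of a definable real function $h(\xi,r)$, with $\xi\in\re^{k}$ and $r\in\re$, is a finite union of definable sets on each of which $h(\xi,r)=h_{0}(\xi)\,|r-\vartheta(\xi)|^{q}\,U(\xi,r)$. Here $h_{0}$ and $\vartheta$ are definable, $q$ is a rational constant, and $1/2\leq U\leq 2$.

\item[(T4)] (Finiteness principle \cite{FS}.) There is $\gamma=\gamma(d)\geq 1$ with the following property. To each point $x$ of a metric space assign a nonempty compact convex set $\mathcal{S}(x)\subseteq\re^{d}$. If $\mathcal{S}$ has an $L$-Lipschitz selection on every subset with at most $N:=2^{d}$ points, then it has a $\gamma L$-Lipschitz selection on the whole space.
\end{itemize}

By \emph{logarithmic measure} we mean the measure $dr/r$ on $(0,+\infty)$. The next lemma is a standard consequence of (T3).

\begin{lemma}\label{lemma:log}
Let $h:\re^{k}\times(0,+\infty)\to\re$ be definable. Then there is a constant $C$ such that, for every $\xi$, we have $|r\,\partial_{r}h(\xi,r)|\leq C|h(\xi,r)|$ for all $r$ outside a set of logarithmic measure at most $C$.
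\end{lemma}

\step{Proof}
Fix a sign $\pm$ and one of the sets in (T3). Consider the $r$ such that $(\xi,r)$ is in this set, $h(\xi,\cdot)$ is $C^{1}$ near $r$, and $\pm r\,\partial_{r}h>M|h|$. By (T1), they form a set whose number of components is bounded independently of $\xi$ and $M$.

Suppose that a component contains an interval $[r_{0},16r_{0}]$. Then $h_{0}(\xi)\neq 0$. For $\rho=r_{0}$ or $\rho=8r_{0}$ we have $\vartheta(\xi)\notin(\rho/2,4\rho)$. On $[\rho,2\rho]$ the function $|h|$ changes by a factor at most $4\cdot 3^{|q|}$ because of (T3), and at least $2^{M}$ because of the differential inequality. This is impossible for $M$ large.\qed

\subsection{Proof of Theorem~\ref{thm:mult}}

We begin with some notation and three claims. Fix $\eta\in(0,1)$, small in terms of $d$ and $\ep$. In this subsection $C$ denotes constants depending only on $d$, and $B$ is the closed unit ball of $\re^{d}$. We write $e=s^{2}$ with $s\in(0,1)$, and we set
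$$K_{s}:=\{x\in K:F(x)\leq s^{2}\},\qquad R:=s^{\eta},\qquad
\kappa_{s}(\rho):=\min\left\{1,\left(\frac{\log\rho}{\log s}\right)_{+}\right\},$$
with $\kappa_{s}(0):=1$.

We call a field $Y:\re^{d}\to\re^{d}$ \emph{harmless} if it is $1$-Lipschitz, $|Y|\leq R$, and
$$|\langle\nabla F,Y\rangle|\leq s^{2}+|F|\qquad\mbox{on }K.$$
Let $\Sigma(x)$ be the set of values at $x$ of all harmless fields. This set depends on $s$. It is convex, symmetric and, by the Ascoli theorem, compact. By definition,
\begin{equation}
\Sigma(x)\subseteq\Sigma(y)+|x-y|B\qquad\forall x,y\in\re^{d}.
\label{est:Sigma}
\end{equation}

\begin{itemize}
\item \emph{First claim.} There is $\delta_{0}>0$ such that, for all small $s$ and all $x_{1},\ldots,x_{N}\in K_{s}$, there are vectors $v_{1},\ldots,v_{N}$ with $|v_{i}|\leq s^{\delta_{0}}$ and
\begin{gather}
|v_{i}-v_{k}-\kappa_{s}(|x_{i}-x_{k}|)(x_{i}-x_{k})|\leq 3\eta|x_{i}-x_{k}|,\label{cl1:a}\\
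\langle\nabla F(x_{i}),v_{i}\rangle\geq 2F(x_{i})-\eta(s^{2}+|F(x_{i})|).\label{cl1:b}
\end{gather}

\item \emph{Second claim.} There is $\Lambda\geq 1$ with the following property. For every $s$ and every $x\in\re^{d}$ there is a set $\mathcal{E}(s,x)$, which is a union of at most $\Lambda$ intervals of the form $[\rho,2\rho]$, such that
\begin{equation}
z-x\in\Lambda\Sigma(z)+\eta|z-x|B
\qquad\mbox{whenever}\quad|z-x|\in(0,R]\setminus\mathcal{E}(s,x).
\label{cl2}
\end{equation}

\item \emph{Third claim.} For all small $s$ there is a smooth gradient field $W:\re^{d}\to\re^{d}$ with $-CI\leq DW\leq I$ such that, for all $x$ and $h$ in $\re^{d}$,
\begin{equation}
W(x+h)-W(x)-\kappa_{s}(|h|)\,h\in\eta\Sigma(x)+C\eta|h|B .
\label{cl3}
\end{equation}
\end{itemize}

The second claim serves to prove the third. The first and the third say that $v_{i}$ and $W(x_{i})$ have the same increments, up to small and harmless terms. We first show that this implies the theorem.

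\step{Conclusion from the claims}
For $x\in K_{s}$, let $\mathcal{S}(x)$ be the compact convex set of all $z\in\re^{d}$ such that
$$|W(x)+z|\leq s^{\delta_{0}}+NR,\qquad
\langle\nabla F(x),W(x)+z\rangle\geq 2F(x)-N\eta(s^{2}+|F(x)|).$$

Take at most $N$ distinct points $x_{i}\in K_{s}$. Let $v_{i}$ be given by the first claim, and set $y_{i}:=v_{i}-W(x_{i})$. Join the points by a spanning tree of minimal total length. By minimality, each edge of the path from $x_{i}$ to $x_{k}$ has length at most $|x_{i}-x_{k}|$.

Orient the edges arbitrarily. By (\ref{cl1:a}) and (\ref{cl3}), for each edge $(i,k)$ there is a harmless field $Y_{ik}$ such that
$$|y_{i}-\eta Y_{ik}(x_{i})-y_{k}|\leq C\eta|x_{i}-x_{k}|.$$
Removing this edge splits the tree in two parts. We subtract $\eta Y_{ik}(x_{l})$ from $y_{l}$ for all $l$ in the part containing $i$. Let $z_{l}$ be the vectors obtained after doing so for every edge.

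Each $y_{l}$ has been modified at most $N-1$ times, so (\ref{cl1:b}) gives $z_{l}\in\mathcal{S}(x_{l})$. In particular these sets are nonempty. The two endpoints of an edge $(i,k)$ lie on the same side of every other edge, and harmless fields are $1$-Lipschitz. Hence
$$|z_{i}-z_{k}|\leq(C+N)\eta|x_{i}-x_{k}|$$
for every edge. Summing along paths, we see that $x_{l}\mapsto z_{l}$ is $C\eta$-Lipschitz.

By (T4), $\mathcal{S}$ has a $C\eta$-Lipschitz selection $Z$ on $K_{s}$. If $\eta$ is small, the field $X:=W+Z$ satisfies (\ref{th:X2}), (\ref{th:X3}), and the Lipschitz bound in (\ref{th:X1}). If $2\delta<\min\{\delta_{0},\eta\}$, it also satisfies $|X|\leq e^{\delta}$ for small $s$. It remains to prove the claims.

\step{Proof of first claim}
Fix an integer $n\geq 1/\eta$ and set $\widehat{\kappa}_{s}:=\lfloor n\kappa_{s}\rfloor/n$. The value $\widehat{\kappa}_{s}(\rho)$ is found by comparing $\rho$ with finitely many rational powers of $s$, so it is a definable function of $(s,\rho)$. We call $(v_{i})$ \emph{admissible} for $(x_{i})$ if (\ref{cl1:b}) holds, and (\ref{cl1:a}) holds with $\widehat{\kappa}_{s}$ and $2\eta$ in place of $\kappa_{s}$ and $3\eta$. Admissible vectors satisfy (\ref{cl1:a}).

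For $(x_{i})\in K_{s}^{N}$ consider the least value of $\max_{i}|v_{i}|$ among admissible vectors. We replace it by $1$ if it exceeds $1$ or if there are no admissible vectors. Let $\mu(s)$ be the supremum of these values, or $0$ if $K_{s}$ is empty. The function $\mu$ is definable, so by (T2) it suffices to prove that $\mu(s)\to 0$ as $s\to 0^{+}$.

If this fails, then $\mu(s)>c>0$ for all small $s$. By (T1) there are definable curves $x_{i}(s)\in K_{s}$ with no admissible vectors of norm at most $c$. We construct admissible vectors which tend to $0$.

Say that $i$ and $k$ are equivalent if $|x_{i}(s)-x_{k}(s)|=o(s)$. By (T2) there is $\beta>0$ such that, for equivalent indices, both $x_{i}-x_{k}$ and $s(x_{i}-x_{k})'$ are $O(s^{1+2\beta})$. In each class choose one curve $y(s)$. Let $\mathbf{n}(s)$ be the unit vector in the direction of $\nabla F(y(s))$, or $0$ if this gradient vanishes. For $i$ in this class we set
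$$v_{i}:=sy'+(x_{i}-y)+s^{1+\beta}\mathbf{n}=sx_{i}'+s^{1+\beta}\mathbf{n}+O(s^{1+2\beta}).$$
Since the curves are bounded, (T2) shows that $v_{i}\to 0$.

If $i$ and $k$ are equivalent, then $v_{i}-v_{k}=x_{i}-x_{k}$, and $\widehat{\kappa}_{s}(|x_{i}-x_{k}|)=1$ for small $s$. If they are not, then $|x_{i}-x_{k}|$ is of order $s^{q}$ for some $q\in[0,1]$. In this case
$$v_{i}-v_{k}=q(x_{i}-x_{k})+o(|x_{i}-x_{k}|),\qquad\kappa_{s}(|x_{i}-x_{k}|)\to q.$$
So the condition on increments holds in both cases for small $s$.

The vector $s^{1+\beta}\mathbf{n}+O(s^{1+2\beta})$ has a nonnegative scalar product with $\nabla F(y)$ for small $s$. Since $\nabla F$ is Lipschitz continuous, $\nabla F(x_{i})=\nabla F(y)+O(s^{1+2\beta})$. Setting $f(s):=F(x_{i}(s))$, we obtain
$$\langle\nabla F(x_{i}),v_{i}\rangle\geq sf'(s)-o(s^{2}).$$
If $f\equiv 0$, this gives (\ref{cl1:b}). Otherwise $|f|$ is of order $s^{q}$ for some $q\geq 0$, and $sf'=qf+o(|f|)$. If $q\geq 2$, then $qf=2f+o(s^{2})$. If $q<2$, the constraint $f\leq s^{2}$ forces $f<0$, and then $qf\geq 2f$. Thus (\ref{cl1:b}) holds for small $s$, and we have reached a contradiction.

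\step{Proof of second claim}
Let $L\geq 1$ and $r>0$. We call $(z_{0},\ldots,z_{N})\in(\re^{d})^{N+1}$ an \emph{obstruction} for $(s,x,L,r)$ if $|z_{0}-x|=r$ and there are no vectors $v_{0},\ldots,v_{N}$ such that
\begin{gather}
|v_{0}-(z_{0}-x)|\leq\eta r,\label{obs:a}\\
|v_{i}-v_{k}|\leq L|z_{i}-z_{k}|\quad\mbox{for all }i,k,\label{obs:b}\\
|\langle\nabla F(z_{i}),v_{i}\rangle|\leq L(s^{2}+|F(z_{i})|)\quad\mbox{whenever }z_{i}\in K.\label{obs:c}
\end{gather}
The radii $r$ for which there is an obstruction form a definable family of sets $\mathcal{O}(s,x,L)$. By (T1) we can choose an obstruction $z_{i}=z_{i}(s,x,L,r)$ definably. We test it with the vectors $v_{i}:=r\,\partial_{r}z_{i}$, which are defined for all but finitely many $r\in\mathcal{O}(s,x,L)$.

Apply Lemma~\ref{lemma:log} with $\xi=(s,x,L)$ to the coordinates of $z_{i}-z_{k}$ and to $F|_{K}(z_{i})$, all extended by $0$ where they are undefined. We find that, outside a set of bounded logarithmic measure, (\ref{obs:b}) and (\ref{obs:c}) hold with some constant $L_{0}\geq 1$ in place of $L$. The point is that $L_{0}$ and the bound on the measure do not depend on $(s,x,L)$.

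The unit vector $\omega:=(z_{0}-x)/r$ satisfies $v_{0}-(z_{0}-x)=r^{2}\partial_{r}\omega$. By (T1), the integral $\int|\partial_{r}\omega|\,dr$ is bounded independently of $(s,x,L)$. Hence (\ref{obs:a}) also holds outside a set of bounded logarithmic measure.

Now take $L=L_{0}$. For an obstruction the three conditions cannot hold together, so $\mathcal{O}(s,x,L_{0})$ has bounded logarithmic measure. It also has a bounded number of components. Therefore it is covered by a bounded number of intervals $[\rho,2\rho]$, whose union we call $\mathcal{E}(s,x)$.

Let $r=|z_{0}-x|\in(0,R]\setminus\mathcal{E}(s,x)$. To each $z\in\re^{d}$ assign the set of all $v\in 2rB$ which satisfy (\ref{obs:c}) if $z\in K$, and (\ref{obs:a}) if $z=z_{0}$. The radial projection onto $2rB$ is $1$-Lipschitz and preserves (\ref{obs:a}) and (\ref{obs:c}). Since there is no obstruction, these sets have an $L_{0}$-Lipschitz selection on any $N$ points. By (T4) they have a $\gamma L_{0}$-Lipschitz selection $Y$ on $\re^{d}$. The field $Y/(2\gamma L_{0})$ is harmless, which proves (\ref{cl2}) for every $\Lambda\geq 2\gamma L_{0}$.

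\step{Proof of third claim}
Set $\lambda:=\eta/\Lambda$, and for $z\in\re^{d}$ and $\rho>0$ define
$$m(z,\rho):=\min\{\dim T:\ T\mbox{ is a linear subspace and }\Sigma(z)\subseteq T+\rho B\}.$$
This function takes values in $\{0,\ldots,d\}$ and is nonincreasing in $\rho$. It is lower semicontinuous in $z$, by (\ref{est:Sigma}) and the compactness of Grassmannians. For $r>0$ consider the Moreau envelope
\begin{equation}
\phi_{r}(y):=\min_{z\in\re^{d}}\left\{\frac{1}{2}|y-z|^{2}+r^{2}m(z,\lambda r)\right\}.
\label{defn:phi}
\end{equation}
We have $0\leq\phi_{r}\leq dr^{2}$, and $\phi_{r}(y)-|y|^{2}/2$ is concave. For almost every $y$ we have $\nabla\phi_{r}(y)=y-\pi_{r}(y)$, where $\pi_{r}(y)$ is a minimizer in (\ref{defn:phi}).

Let $\varrho_{r}$ be a standard radial mollifier supported in $rB$, and set $W_{r}:=\nabla(\phi_{r}*\varrho_{r})$. Then
\begin{equation}
|W_{r}|\leq Cr,\qquad-CI\leq DW_{r}\leq I,\qquad|D^{2}W_{r}|\leq C/r .
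\label{est:Wr}
\end{equation}
Let $\mathcal{D}$ be the set of integer powers of $2$ in $(s,R]$, let $\ell:=\log_{2}(1/s)$, and define
$$W:=\frac{1}{\ell}\sum_{r\in\mathcal{D}}W_{r}.$$
For small $s$ the sum has at most $\ell$ terms, so $-CI\leq DW\leq I$.

In order to prove (\ref{cl3}), fix $x$ and set $c_{d}:=1+\sqrt{2d}$. We call a scale $r\in\mathcal{D}$ \emph{good} if
$$m(x,\lambda r)=m(x,r/\lambda)\qquad\mbox{and}\qquad[\eta r,c_{d}r]\subseteq(0,R]\setminus\mathcal{E}(s,x).$$
The function $m(x,\cdot)$ has at most $d$ jumps. Hence the number of scales which are not good is bounded by a constant $n_{0}$ independent of $s$ and $x$.

Let $r$ be good, and let $j:=m(x,\lambda r)$. By John's theorem there is a centered, possibly degenerate, ellipsoid $\mathcal{J}$ with $\mathcal{J}\subseteq\Sigma(x)\subseteq\sqrt{d}\,\mathcal{J}$. Since $m(x,r/\lambda)=j$, at least $j$ of its semi-axes are longer than $r/(\lambda\sqrt{d})$. So there is a subspace $T$ of dimension $j$ such that
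\begin{equation}
T\cap\frac{r}{\lambda\sqrt{d}}\,B\subseteq\Sigma(x).
\label{est:T}
\end{equation}
We show that every minimizer $z$ in (\ref{defn:phi}) satisfies
\begin{equation}
\operatorname{dist}(z-x,T)\leq C\eta r\qquad\mbox{provided that }|y-x|\leq r.
\label{est:collapse}
\end{equation}

From $\phi_{r}\leq dr^{2}$ we get $|z-x|\leq c_{d}r$. Using $x$ as a competitor we get $m(z,\lambda r)\leq j+1/2$. Hence $\Sigma(z)\subseteq T'+\lambda rB$ for some subspace $T'$ of dimension at most $j$. By (\ref{est:T}) and (\ref{est:Sigma}), every unit vector of $T$ is within $C\lambda$ of $T'$. As $\lambda\leq\eta$ is small, the orthogonal projection from $T$ to $T'$ is injective, and therefore bijective. It follows that every unit vector of $T'$ is within $C\lambda$ of $T$. If $|z-x|<\eta r$, then (\ref{est:collapse}) is trivial. Otherwise (\ref{cl2}) applies and gives
$$z-x\in T'+(\Lambda\lambda+c_{d}\eta)rB .$$
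Since $\Lambda\lambda=\eta$, this proves (\ref{est:collapse}).

For every $h\in\re^{d}$ we have
$$h-DW_{r}(x)h=\int(\pi_{r}(y)-x)\,\langle\nabla\varrho_{r}(x-y),h\rangle\,dy .$$
This vector has norm at most $C|h|$. By (\ref{est:collapse}), it is within $C\eta|h|$ of $T$. From (\ref{est:T}) and (\ref{est:Wr}) we conclude that, for every good $r$,
\begin{equation}
W_{r}(x+h)-W_{r}(x)-h\in C\frac{|h|}{r}\,\Sigma(x)+C\left(\eta+\frac{|h|}{r}\right)|h|B .
\label{est:good}
\end{equation}

We now sum over $\mathcal{D}$. For the good scales $r\geq|h|$ we use (\ref{est:good}), together with the convexity of $\Sigma(x)$ and the bound $\sum_{r\geq|h|}|h|/r\leq 2$. The other scales $r\geq|h|$ give a total error of at most $Cn_{0}|h|$. The scales $r<|h|$ contribute at most $C|h|$, because $|W_{r}|\leq Cr$. If $n(h)$ is the number of $r\in\mathcal{D}$ with $r\geq|h|$, we obtain
$$W(x+h)-W(x)-\frac{n(h)}{\ell}\,h\in\frac{C}{\ell}\,\Sigma(x)+C\left(\eta+\frac{n_{0}+1}{\ell}\right)|h|B .$$
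Finally, $|n(h)/\ell-\kappa_{s}(|h|)|\leq\eta+2/\ell$, and $\ell\to+\infty$ as $s\to 0^{+}$. This proves (\ref{cl3}), and with it Theorem~\ref{thm:mult}.\qed

\subsection{Multipliers along a trajectory}

Let $u$ be a bounded trajectory. Adding a constant to $F$, we assume from now on that $E_{\infty}=0$. The constants $c$ and $C$ may now depend on the trajectory and on $\ep$, but not on time or on the level $e$.

We say that $u$ has \emph{property $M(\ep,\delta)$} if the following holds for all large $t_{1}$ such that $e:=E(t_{1})>0$. There are a function $X:[t_{1},+\infty)\to V$, locally Lipschitz with values in $H$, and a measurable function $\omega:[t_{1},+\infty)\to[0,C]$, such that almost everywhere
\begin{gather}
\|X\|\leq Ce^{\delta}+\omega,\qquad\langle u',X'\rangle\leq(1+\ep)|u'|^{2},\label{M:a}\\
\langle\Phi'(u),X\rangle\geq 2\Phi(u)-\ep(e+|\Phi(u)|)+c\,\omega^{2}.\label{M:b}
\end{gather}

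\begin{prop}\label{prop:M}
Let $\ep\in(0,1)$.
\begin{itemize}
\item[(1)] Property $M(\ep,\delta)$ holds for some $\delta\in(0,1/2)$.
\item[(2)] If $u(t)\to u_{\infty}$ in $V$, $\Phi(u_{\infty})=0$, and (\ref{hp:growth}) holds, then one can take $\delta=1/(p+2)$.
\end{itemize}
\end{prop}

\step{Proof in the subanalytic setting}
For $t\geq t_{1}$ we have $F(u(t))\leq e$. To prove (1), we take $\omega=0$ and compose $u$ with the field given by Theorem~\ref{thm:mult} on a ball containing the trajectory.

To prove (2), we use a small ball $K$ centered at $u_{\infty}$. Then $K_{s}$ lies within $Ce^{1/(p+2)}$ of $u_{\infty}$. Since $X$ is $L_{d}$-Lipschitz, it suffices to bound $v:=X(u_{\infty})$. If $v\neq 0$, let $\bar{x}$ minimize $\langle\cdot,v\rangle$ on $K_{s}$. Then $F(\bar{x})=e$, and $\nabla F(\bar{x})$ is a nonpositive multiple of $v$. By (\ref{th:X3}) we have $\langle\nabla F(\bar{x}),X(\bar{x})\rangle>0$, hence $\langle v,X(\bar{x})\rangle<0$. Therefore
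\begin{equation}
|v|\leq|v-X(\bar{x})|\leq Ce^{1/(p+2)}.
\label{est:size}
\end{equation}

\step{Analytic setting: local multipliers}
Set $\eta:=\ep/11$, and let $\mathcal{B}$ be a closed ball of $V$ containing the trajectory. By (Hp2),
\begin{equation}
|F''(v)(h_{1},h_{2})|\leq C\|h_{1}\|\,|h_{2}|\qquad\forall v\in\mathcal{B},\quad\forall h_{1},h_{2}\in V.
\label{est:F''}
\end{equation}
The set $\mathcal{C}:=\{v\in\mathcal{B}:\Phi(v)=0,\ \Phi'(v)=0\}$ is closed in $V$ and bounded in $D(A)$, hence compact in $V$.

Fix $u_{*}\in\mathcal{C}$. By (\ref{est:F''}), the operator $\Phi''(u_{*})$ is self-adjoint on $D(A)$, is bounded from below, and has compact resolvent. Let $H_{0}\subseteq D(A)$ be the span of its eigenvectors with eigenvalue $\leq 0$. Let $d:=\dim H_{0}$, and let $P$ be the orthogonal projection onto $H_{0}$. The form $\Phi''(u_{*})$ is coercive on $V\cap H_{0}^{\perp}$ for the norm of $V$.

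We perform a Lyapunov--Schmidt reduction. By (Hp3) and the analytic implicit function theorem, there is an analytic map $\varphi$, from a neighborhood of $0$ in $H_{0}$ to $D(A)\cap H_{0}^{\perp}$, such that $\varphi(0)=0$, $D\varphi(0)=0$, and
$$(I-P)\Phi'(\psi(x))=0,\qquad\mbox{where}\quad\psi(x):=u_{*}+x+\varphi(x).$$
The function $\Gamma:=\Phi\circ\psi$ is analytic, because $\nabla\Gamma=P\Phi'(\psi)$. Every $v$ near $u_{*}$ can be written as $v=\psi(x)+w$, with $x=P(v-u_{*})$ and $w\in V\cap H_{0}^{\perp}$. Then
$$\Phi(v)=\Gamma(x)+S(x,w),$$
where $S$ is of class $C^{3}$, $S(x,0)=0$ and $\partial_{w}S(x,0)=0$. By Taylor's formula and coercivity, on a small enough neighborhood $\mathcal{U}$ of $u_{*}$ in $V$ we have
\begin{equation}
S\geq c\|w\|^{2},\qquad\langle\partial_{w}S,w\rangle\geq(2-\eta)S,\qquad|\partial_{x}S|\leq CS .
\label{est:S}
\end{equation}
Shrinking $\mathcal{U}$, we also have $L_{d}\|D\varphi(x)\|_{\mathcal{L}(H_{0},H)}\leq\eta$.

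Let $X_{0}$ be the field given by Theorem~\ref{thm:mult} for $\Gamma$, with $\eta$ in place of $\ep$, on a ball containing all these $x$. If $d=0$ we take $X_{0}=0$. For $v\in\mathcal{U}$ with $\Phi(v)\leq e$ we have $\Gamma(x)\leq e$, so we can define
$$X_{*}(v):=D\psi(x)X_{0}(x)+(1+2\eta)w .$$
Then $\|X_{*}(v)\|\leq C|X_{0}(x)|+\frac{3}{2}\|w\|$. From (\ref{th:X3}), (\ref{est:S}) and $|\Gamma|\leq|\Phi|+S$ we obtain, for small $e$,
\begin{align}
\langle\Phi'(v),X_{*}(v)\rangle
&=\langle\nabla\Gamma+\partial_{x}S,X_{0}\rangle+(1+2\eta)\langle\partial_{w}S,w\rangle\nonumber\\
&\geq 2\Gamma-\eta(e+|\Gamma|)-Ce^{\delta}S+(1+2\eta)(2-\eta)S\nonumber\\
&\geq 2\Phi(v)-\eta(e+|\Phi(v)|)+\eta S .
\label{est:loc-b}
\end{align}

Now let $v=u(t)\in\mathcal{U}$ with $t\geq t_{1}$. Then $x'=Pu'$ and $w'=(I-P)u'-D\varphi(x)x'$. The derivative $\dot{X}_{0}$ of $X_{0}(x(t))$ exists almost everywhere, and satisfies $|\dot{X}_{0}|\leq L_{d}|x'|$ and $\langle x',\dot{X}_{0}\rangle\leq(1+\eta)|x'|^{2}$. Since
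$$\frac{d}{dt}X_{*}(u)=\dot{X}_{0}+D\varphi(x)\dot{X}_{0}+D^{2}\varphi(x)(x',X_{0})+(1+2\eta)w',$$
for small $e$ we find
\begin{equation}
\Big\langle u',\frac{d}{dt}X_{*}(u)\Big\rangle\leq(1+6\eta)|u'|^{2}.
\label{est:loc-a}
\end{equation}

This already proves (2). We take $u_{*}=u_{\infty}$, $X=X_{*}(u)$ and $\omega=\frac{3}{2}\|w\|$. Assumption (\ref{hp:growth}) gives $\Gamma(x)\geq c|x|^{p+2}$, so the argument leading to (\ref{est:size}) shows that $|X_{0}|\leq Ce^{1/(p+2)}$.

\step{Analytic setting: gluing}
By (\ref{est:F''}), for $u_{*}\in\mathcal{C}$ and $v\in\mathcal{B}$ we have
$$\Phi(v)\geq\frac{1}{4}\|v-u_{*}\|^{2}-C|v-u_{*}|^{2}.$$
So there is an open ball of $H$, centered at $u_{*}$, whose intersection with $\mathcal{B}\cap\{\Phi\leq e\}$ lies in $\mathcal{U}$ for small $e$. Cover $\mathcal{C}$ by finitely many of these balls. Let $X_{i}$ and $w_{i}$ be the corresponding maps $X_{*}$ and $w$, and let $\delta\in(0,1/2)$ be smaller than all the corresponding exponents.

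Choose Lipschitz functions $\chi_{i}:H\to[0,1]$, supported in these balls, with $\sum\chi_{i}\leq 1$ everywhere and $\sum\chi_{i}=1$ near $\mathcal{C}$. Given a small $r_{0}>0$, choose a smooth $\zeta:[0,+\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on $[r_{0},+\infty)$, and satisfies $r|\zeta'(r)|\leq\eta$. We set $\zeta_{i}:=\chi_{i}\,\zeta(|w_{i}|)$, and along the trajectory we define
$$X:=\sum_{i}\zeta_{i}X_{i}+\sqrt{e}\,(A+I)^{-1}\Phi'(u),\qquad\omega:=\frac{3}{2}\sum_{i}\zeta_{i}\|w_{i}\| .$$

The bound on $\|X\|$ in (\ref{M:a}) is clear. By (\ref{est:F''}) and the symmetry of $F''$, on $\mathcal{B}$ the map $\nabla F$ is Lipschitz from $H$ to $V'$. Hence the time derivative of the last term of $X$ has norm at most $C\sqrt{e}\,|u'|$ in $H$. Since $|w_{i}'|\leq 2|u'|$, we also have
$$\sum_{i}\Big|\frac{d\zeta_{i}}{dt}\Big|\,|X_{i}|\leq\left(Cr_{0}+3\eta+C_{\zeta}e^{\delta}\right)|u'|,$$
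where $C$ does not depend on $r_{0}$ and $\zeta$. We choose first $r_{0}$ and then $e$ small. With (\ref{est:loc-a}) we obtain $\langle u',X'\rangle\leq(1+11\eta)|u'|^{2}$, which completes (\ref{M:a}).

By (\ref{est:loc-b}), (\ref{est:S}) and the Cauchy--Schwarz inequality,
$$\langle\Phi'(u),X\rangle\geq 2\Phi(u)\sum_{i}\zeta_{i}-\eta(e+|\Phi(u)|)+c\,\omega^{2}+\sqrt{e}\,\|\Phi'(u)\|_{*}^{2}.$$
This gives (\ref{M:b}) if $\Phi(u)\leq 0$ or $\sum\zeta_{i}=1$. In the remaining case we claim that $\|\Phi'(u)\|_{*}\geq c_{0}>0$ for all small $e$. Then the last term exceeds $2e\geq 2\Phi(u)$, and (\ref{M:b}) follows again.

If the claim is false, there are $v_{k}\in\mathcal{B}$ with $\Phi(v_{k})\to 0$, $\|\Phi'(v_{k})\|_{*}\to 0$ and $\sum\zeta_{i}(v_{k})<1$. From (Hp1) and the identity
$$v_{k}=(A+I)^{-1}\big(\Phi'(v_{k})+v_{k}-\nabla F(v_{k})\big),$$
a subsequence converges in $V$ to some $\bar{v}\in\mathcal{C}$. If $\bar{v}$ is in the support of $\chi_{i}$, then $w_{i}(\bar{v})=0$ by (\ref{est:S}). Hence $\sum\zeta_{i}(v_{k})=\sum\chi_{i}(v_{k})=1$ for large $k$ in the subsequence, a contradiction.\qed

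\subsection{A basic decay estimate}

\begin{prop}\label{prop:decay}
Let $\sigma_{0}>0$. Assume either that $a<1$ and $b\sigma_{0}\leq 2(1-a)$, or that $(a,b)=(1,0)$ and $\sigma_{0}<\alpha$.

Then there is $\ep\in(0,1)$ such that, for any $\delta\in(0,1/2)$, property $M(\ep,\delta)$ implies $E(t)=O(t^{-\sigma})$, where
\begin{equation}
\sigma:=\min\left\{\sigma_{0},\ \frac{2}{1-2\delta},\ \frac{1+a+b}{(1-(b+2)\delta)_{+}}\right\}.
\label{defn:sigma}
\end{equation}
\end{prop}

\step{Proof}
The numbers $h\in(0,1]$ and $\ep$ will be chosen at the end, in terms of $\sigma_{0}$ and $\alpha$ only. For large $t$ with $E(t)>0$ we set
$$e:=E(t),\qquad I:=[t,(1+h)t],\qquad\rho:=\frac{E((1+h)t)}{e}\in[0,1].$$
Let $X$ and $\omega$ be given by $M(\ep,\delta)$ with $t_{1}=t$.

On $I$ we have $u'\in C^{0}(H)\cap W^{1,1}(V')$ and $X\in L^{\infty}(V)\cap W^{1,\infty}(H)$. Mollifying in time, one sees that the product rule applies to $\langle u',X\rangle$. Moreover $\Phi(u)=E-|u'|^{2}/2$ and $0\leq E\leq e$. Hence (\ref{pbm:eq}), (\ref{M:a}) and (\ref{M:b}) give
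\begin{equation}
\langle u',X\rangle'\leq(2+2\ep)|u'|^{2}-2E+2\ep e-c\,\omega^{2}+\|g\|_{*}\|X\| .
\label{est:virial}
\end{equation}
We estimate the last term by (\ref{hp:damping}) and Young's inequality with exponents $b+2$ and $(b+2)/(b+1)$. As $\omega$ is bounded, we find on $I$ that
$$\|g\|_{*}\|X\|\leq\ep e+\frac{c}{2}\,\omega^{2}+C\left[1+\left(t^{-a}e^{(b+2)\delta-1}\right)^{1/(b+1)}\right]D .$$

Choose $\chi\in C^{1}_{c}(I)$, vanishing at the endpoints, with $0\leq\chi\leq 1$, $\int_{I}\chi^{2}\geq(1-\ep)ht$ and $|\chi'|\leq C/t$. Then
$$|2\chi\chi'\langle u',X\rangle|\leq\ep|u'|^{2}+Ct^{-2}\left(e^{2\delta}+\chi^{2}\omega^{2}\right).$$
We multiply (\ref{est:virial}) by $\chi^{2}$, integrate by parts, and divide by $hte$. For large $t$ the terms containing $\omega$ have a nonpositive sum. Since $\int_{I}D\leq e$ and $E\geq\rho e$ on $I$, we obtain
\begin{equation}
2(1-\ep)\rho\leq(2+3\ep)\,Q+3\ep+C\,\Theta,
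\label{est:rho}
\end{equation}
where
$$Q:=\frac{1}{hte}\int_{I}|u'|^{2},\qquad
\Theta:=\frac{1}{t}+\frac{e^{2\delta-1}}{t^{2}}+\left(\frac{e^{(b+2)\delta-1}}{t^{1+a+b}}\right)^{1/(b+1)}.$$
The first inequality in (\ref{hp:damping}) and H\"older's inequality give
\begin{equation}
Q\leq\left(\frac{(1+h)(1-\rho)}{\alpha h}\;t^{a-1}e^{-b/2}\right)^{2/(b+2)}.
\label{est:Q}
\end{equation}

We claim that, if $M$ and $t$ are large enough, then
\begin{equation}
e\geq Mt^{-\sigma}\quad\Longrightarrow\quad\rho\leq(1+h)^{-\sigma_{0}}.
\label{est:step}
\end{equation}
So let $e\geq Mt^{-\sigma}$. By (\ref{defn:sigma}), $\Theta$ is as small as we wish when $M$ and $t$ are large.

If $a<1$, we take $h=1$, and we take $\ep$ such that $2\ep/(1-\ep)\leq 2^{-\sigma_{0}}$. The factor $t^{a-1}e^{-b/2}$ is at most $M^{-b/2}$ if $b>0$, and it tends to $0$ if $b=0$. Thus $Q$ is small as well. Then (\ref{est:rho}) gives $2(1-\ep)\rho\leq 4\ep$, which proves (\ref{est:step}).

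If $(a,b)=(1,0)$, then (\ref{est:rho}) and (\ref{est:Q}) give
$$2(1-\ep)\rho\leq(2+3\ep)\frac{(1+h)(1-\rho)}{\alpha h}+4\ep .$$
As $\ep\to 0$, the resulting upper bound for $\rho$ tends to
$$\frac{1+h}{1+h+\alpha h}=1-\alpha h+O(h^{2}).$$
Since $\sigma_{0}<\alpha$, this is less than $(1+h)^{-\sigma_{0}}$ for small $h$. Choosing first $h$ and then $\ep$, we obtain (\ref{est:step}).

By (\ref{est:step}) and the monotonicity of $E$, the function $y(t):=t^{\sigma}E(t)$ satisfies
$$y((1+h)t)\leq\max\{y(t),(1+h)^{\sigma}M\}$$
for all large $t$. Therefore $y$ is bounded.\qed

\subsection{Proof of Theorem~\ref{thm:conv}}

\step{Decay of the energy and finite length}
If $a+b<1$ we take $\sigma_{0}=2$. If $(a,b)=(1,0)$ we take any $\sigma_{0}\in(0,\alpha)$, with $\sigma_{0}>2$ when $\alpha>2$. Proposition~\ref{prop:decay} provides $\ep$, and then Proposition~\ref{prop:M} provides $\delta$. The last two numbers in (\ref{defn:sigma}) exceed $1+a+b$. This proves the statement about $\alpha\leq 2$. Under (\ref{hp:range}), it gives $E(t)=O(t^{-\sigma})$ with $\sigma>1+a+b$.

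By (\ref{hp:damping}) we have $\int_{t}^{2t}|u'|^{b+2}\leq Ct^{a-\sigma}$, and H\"older's inequality gives
$$\int_{t}^{2t}|u'(\tau)|\,d\tau\leq C\,t^{(1+a+b-\sigma)/(b+2)}.$$
Summing over dyadic intervals we obtain (\ref{th:conv}). In particular $u(t)$ converges to some $u_{\infty}$, strongly in $H$ and weakly in $V$.

\step{Convergence in the energy space}
By (Hp2) and (\ref{est:F''}), or by continuity in the subanalytic setting, $F(u(t))\to F(u_{\infty})$ and $\nabla F(u(t))\to\nabla F(u_{\infty})$ in $V'$. By the estimates above and (\ref{hp:damping}), the integrals of $|u'|^{2}$ and $\|g\|_{*}$ over $[t,t+1]$ tend to $0$.

Let $\chi\in C^{\infty}_{c}(0,1)$ be nonnegative with integral $1$, and let $\chi_{t}:=\chi(\cdot-t)$. Testing (\ref{pbm:eq}) with $\chi_{t}v$, where $v\in V$, we find in the limit that $\Phi'(u_{\infty})=0$. Testing it with $\chi_{t}(u-u_{\infty})$, we then find that $\int\chi_{t}|A^{1/2}(u-u_{\infty})|^{2}\to 0$. Hence $\int\chi_{t}E\to\Phi(u_{\infty})$, so that $E_{\infty}=\Phi(u_{\infty})$. This means that
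$$|u'(t)|^{2}+|A^{1/2}u(t)|^{2}\to|A^{1/2}u_{\infty}|^{2}.$$
Together with weak convergence, this gives $u(t)\to u_{\infty}$ in $V$ and $u'(t)\to 0$ in $H$.\qed

\subsection{Proof of Theorem~\ref{thm:rate}}

By Theorem~\ref{thm:conv} and Proposition~\ref{prop:M}, property $M(\ep,\delta)$ holds with $\delta=1/(p+2)$ for every $\ep$. We apply Proposition~\ref{prop:decay}, taking as $\sigma_{0}$ the exponent in the statement. The last two numbers in (\ref{defn:sigma}) become
$$2+\frac{4}{p}\qquad\mbox{and}\qquad\frac{(1+a+b)(p+2)}{(p-b)_{+}}.$$

In case (2) both equal $2+4/p\geq\sigma_{0}$. In case (1) we have to check that $\sigma_{0}\leq 2+4/p$. If $p(1-a-b)\leq 2b$, then $2(1-a)/b\leq 2+4/p$. Otherwise $p>b$ and $(1+a+b)(p+2)/(p-b)\leq 2+4/p$.

This proves the estimate for the energy. The estimate for $|u(t)-u_{\infty}|$ follows from (\ref{hp:growth}).\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

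\step{Statement (1)}
We use polar coordinates $(r,\vartheta)$, and we set $J:=r^{2}\vartheta'$ and $k:=\alpha t^{-a}|u'|^{b}$. Then $J'=-kJ$. For small $J$, the function
$$U_{J}(r):=\frac{J^{2}}{2r^{2}}+(r^{2}-1)^{2}$$
has a nondegenerate minimum at a point $r_{J}$ near $1$. Set
$$G:=\frac{1}{2}(r')^{2}+U_{J}(r)-U_{J}(r_{J})=E-U_{J}(r_{J}).$$
As long as $J>0$ is small and $r$ is near $1$, we have
$$\left(\frac{G}{J^{2}}\right)'=\frac{k}{J^{2}}\left[2\big(U_{J}(r)-U_{J}(r_{J})\big)-J^{2}\big(r^{-2}-r_{J}^{-2}\big)\right]\geq-2CkJ^{2}=(CJ^{2})'.$$

Fix a small $J_{0}>0$. For $T>1$, solve the equation backward from data with $G(T)=0$ and $J(T)\in(0,J_{0}]$. As long as $J\leq 2J_{0}$, the inequality above gives $G\leq CJ^{4}$. So $r$ stays near $1$ and $|u'|\leq 2J$. By continuous dependence, we can choose $J(T)$ in such a way that $J(1)=J_{0}$. Letting $T\to+\infty$ along a subsequence, we obtain a solution on $[1,+\infty)$ with $J(1)=J_{0}$, with $r$ near $1$, and with $|u'|\leq 2J$.

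If $b>0$ and $a+b\geq 1$, then $(J^{-b})'=bkJ^{-b}\leq Ct^{b-1}$. If $(a,b)=(1,0)$ and $\alpha\leq 1$, then $J=J_{0}t^{-\alpha}$. In both cases $J\geq c/t$. Hence $\vartheta(t)\to+\infty$, and the solution has no limit.

\step{Statement (2)}
Every solution is $t^{(1-\alpha)/2}$ times a solution of Bessel's equation of order $(\alpha-1)/2$. If it is nonzero, then $u'(t)=t^{-\alpha/2}(c\cos(t-t_{0})+o(1))$ with $c\neq 0$. This is not integrable in absolute value when $\alpha\leq 2$.\qed

\section{Applications}\label{sec:applications}

\subsection{Wave equations with nonlinear or vanishing damping}

Let $\Omega\subseteq\re^{n}$ be a bounded smooth domain, with $n\leq 3$. Consider the equation
\begin{equation}
u_{tt}+k(t,x)|u_{t}|^{b}u_{t}-\Delta u+f(u)=0\qquad\mbox{in }(1,+\infty)\times\Omega,
\label{eqn:wave}
\end{equation}
with homogeneous Dirichlet or Neumann boundary conditions. Accordingly, $V$ is $H^{1}_{0}(\Omega)$ or $H^{1}(\Omega)$. By a \emph{solution} we mean a weak solution in the usual energy class (see~\cite{LS}). Thus $u\in C^{0}(V)\cap C^{1}(L^{2}(\Omega))$, $u_{t}\in L^{b+2}((1,T)\times\Omega)$ for every $T$, and the energy identity holds.

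\begin{thm}[Damped wave equations]\label{thm:wave}
Let $f:\re\to\re$ be real analytic. If $n\geq 2$, assume that $|f''(s)|\leq C(1+|s|)^{q}$, where $q$ is arbitrary if $n=2$, and $q=1$ if $n=3$. Let $k$ be measurable with
$$\alpha t^{-a}\leq k(t,x)\leq Ct^{-a},$$
where $\alpha>0$, $a\geq 0$, $b\geq 0$ satisfy (\ref{hp:range}).

Then for every solution of (\ref{eqn:wave}) which is bounded in $V$ the following hold.
\begin{itemize}
\item[(1)] \emph{(Convergence)} There is a stationary solution $u_{\infty}$ such that
$$\|u(t)-u_{\infty}\|_{H^{1}(\Omega)}+\|u_{t}(t)\|_{L^{2}(\Omega)}\to 0,$$
and $\|u(t)-u_{\infty}\|_{L^{2}(\Omega)}=O(t^{-\nu})$ for some $\nu>0$.
\item[(2)] \emph{(Decay rate)} If $u_{\infty}$ satisfies (\ref{hp:growth}), then the estimates of Theorem~\ref{thm:rate} hold.
\end{itemize}
\end{thm}

\step{Proof}
We take $H=L^{2}(\Omega)$, $A=-\Delta$ with the given boundary conditions, and $F(u)=\int_{\Omega}\int_{0}^{u(x)}f(s)\,ds\,dx$. Assumption (Hp1) is Rellich's theorem.

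\step{Verification of (Hp2)}
The space $V$ embeds in $L^{\infty}(\Omega)$ if $n=1$, in every $L^{m}(\Omega)$ with $m<+\infty$ if $n=2$, and in $L^{6}(\Omega)$ if $n=3$. So $u\mapsto f''(u)$ is continuous from $V$ to $L^{2}(\Omega)$. By H\"older's inequality, $F$ is of class $C^{3}$, with third differential $\int_{\Omega}f''(u)h_{1}h_{2}h_{3}\,dx$. Moreover $f'(u)$ is bounded in $L^{3}(\Omega)$ on bounded subsets of $V$. On these subsets we therefore have $\|f(u)-f(v)\|_{L^{2}}\leq C\|u-v\|_{L^{6}}$.

\step{Verification of (Hp3)}
Since $n\leq 3$, we have $D(A)\subseteq C^{0}(\overline{\Omega})$. The map $u\mapsto f(u)$ is analytic on this Banach algebra.

\step{Verification of (\ref{hp:damping})}
Here $g=k|u_{t}|^{b}u_{t}$, and
$$D=\int_{\Omega}k|u_{t}|^{b+2}\,dx\geq\alpha t^{-a}\|u_{t}\|_{L^{b+2}}^{b+2}\geq\alpha|\Omega|^{-b/2}\,t^{-a}\|u_{t}\|_{L^{2}}^{b+2}.$$
The value of the constant matters only when $b=0$, and in that case it is $\alpha$. Since $V\subseteq L^{b+2}(\Omega)$, we also have $\|g\|_{*}\leq Ct^{-a}\|u_{t}\|_{L^{b+2}}^{b+1}$. This gives the second inequality in (\ref{hp:damping}), so Theorems~\ref{thm:conv} and~\ref{thm:rate} apply.\qed
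\medskip

When $\Phi$ is coercive, the energy identity shows that all solutions are bounded, and hence all of them converge. Two examples are $f(u)=u^{3}-\lambda u$ with any $\lambda\in\re$, and $f(u)=\lambda\sin u$ with Dirichlet conditions.

\subsection{Nesterov's equation without convexity}

The last statement is Theorem~\ref{thm:conv} in the subanalytic setting, with $(a,b)=(1,0)$.

\begin{thm}[Nesterov's equation]
Let $F:\re^{d}\to\re$ be real analytic, or semialgebraic and of class $C^{1}$ with locally Lipschitz gradient. Let $\alpha>2$.

Then every bounded solution of (\ref{eqn0:nesterov}) on $[1,+\infty)$ has finite length and converges to a critical point $u_{\infty}$ of $F$. Moreover, there are positive constants $\nu$ and $M_{1}$ such that
$$0\leq\frac{1}{2}|u'(t)|^{2}+F(u(t))-F(u_{\infty})\leq\frac{M_{1}}{t^{2+\nu}}\qquad\forall t\geq 1.$$
\end{thm}

\end{document}
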